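\documentclass[aps,pre,preprint]{revtex4}
\usepackage{bm}
\usepackage{mathtools}
\begin{document}

\title{Stable Rotational Equilibria of Two Microswimmers in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two self-propelled force dipoles can orbit each other in a plane, but the known orbits were found numerically to be unstable in the bulk of a fluid. We show analytically that stable rotational equilibria exist in three dimensions. Two spherical swimmers possess one if and only if they have equal speeds and opposite dipole strengths. An arbitrarily small departure from the spherical shape can make a circular orbit exponentially stable. Two prolate pushers of the same shape, with different dipole strengths and a small speed mismatch of suitable sign, travel on coaxial helices. This state is exponentially stable when the aspect ratio exceeds a threshold close to $4.2$. The separation diverges as the mismatch vanishes, and the result survives the inclusion of higher achiral multipoles. We also obtain the planar stability diagram of two spheres in closed form.
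\end{abstract}

\keywords{low-Reynolds-number flows, self-propulsion, hydrodynamic bound states}
\maketitle

\section{Introduction}

A force-free microswimmer generates a flow that decays as the inverse square of the distance \cite{Batchelor,Lauga}. This flow displaces and turns other swimmers many body lengths away. A basic question is whether it can keep two of them in orbit without the help of walls or external forces.

In the near field, lubrication forces can trap two squirmers on circular orbits, although small out-of-plane offsets can disrupt near-field bound states \cite{Darveniza}. Orbiting pairs have also been reported for chiral squirmers \cite{Burada}, for swimmers built from rotating discs \cite{Mirzakhanloo}, and for swimmers under gravity \cite{Bolitho}. For identical rotating cells in the far field, Michelin and Lauga found only unstable equilibria \cite{Michelin}.

Poehnl and Uspal \cite{Poehnl} showed that two axisymmetric spheroidal dipoles can form a head-to-tail pair that is stable in three dimensions. This pair is collinear and does not rotate, and its stability conditions exclude two prolate pushers. They left open whether their model has stable bound states that are not aligned.

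The work closest to ours is that of Mottammal, Thampi and Pototsky \cite{MTP}, who studied circular orbits of two non-identical spherical pushers or pullers. By numerical continuation they found parameter regions in which the orbits are stable within their plane. All the orbits that they tested were unstable to three-dimensional perturbations.

Here we treat the three-dimensional problem analytically. In Section~\ref{model} we derive the planar stability diagram of Ref.~\cite{MTP} in closed form. In Section~\ref{spheres} we decide, for all speeds and dipole strengths, whether two spheres have a stable rotational equilibrium, planar or not. They do exactly when they form a pusher--puller pair with equal speeds and opposite strengths, and the stability is then neutral. In Section~\ref{spheroids} we construct exponentially stable rotational equilibria of spheroids on open sets of parameters. These are circular orbits of nearly spherical swimmers and helical orbits of elongated pushers. To our knowledge, attracting three-dimensional states of either kind have not been obtained before for achiral dipolar swimmers.

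\section{Coupled motion of two force-free swimmers}
\label{model}

Swimmer $i=1,2$ has position $\bm r_i$, unit orientation $\bm e_i$, speed $v_i>0$ and dipole strength $p_i\neq0$, positive for a pusher. We absorb the factor $1/(8\pi\eta)$, where $\eta$ is the viscosity, into $p_i$. The flow at displacement $\bm s$ from the swimmer is then
\[
\bm u_i(\bm s)=p_i\left(\frac{3(\bm e_i\cdot\bm s)^2}{|\bm s|^2}-1\right)\frac{\bm s}{|\bm s|^3}.
\]
A spheroid of aspect ratio $A_i$ has shape parameter $B_i=(A_i^2-1)/(A_i^2+1)$. It is advected by the flow of the other swimmer $k$ and turns according to Jeffery's equation \cite{Jeffery},
\[
\dot{\bm r}_i=v_i\bm e_i+\bm u_k(\bm r_i-\bm r_k),\qquad
\dot{\bm e}_i=(\mathsf I-\bm e_i\bm e_i)(\mathsf W_k+B_i\mathsf S_k)\bm e_i .
\]
Here $\mathsf W_k$ and $\mathsf S_k$ are the antisymmetric and symmetric parts of the velocity gradient. This is the axisymmetric model of Ref.~\cite{Poehnl}. For $B_1=B_2=0$ it is the model of Ref.~\cite{MTP}.

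We write $\bm r=\bm r_1-\bm r_2=\rho\bm n$ with $|\bm n|=1$, and
\begin{gather*}
x=\bm e_1\cdot\bm n,\qquad y=\bm e_2\cdot\bm n,\qquad g=\bm e_1\cdot\bm e_2,\qquad h=g-xy,\\
P=p_1+p_2,\qquad E=p_1(3x^2-1)+p_2(3y^2-1).
\end{gather*}
The gradient of $\bm u_2$ at swimmer 1 is $p_2\rho^{-3}[(3y^2-1)\mathsf I+6y\,\bm n\bm e_2+(3-15y^2)\bm n\bm n]$. Hence
\begin{align}
\dot{\bm r}&=v_1\bm e_1-v_2\bm e_2+\frac{E}{\rho^2}\bm n,\label{r}\\
\dot{\bm e}_1&=\frac{3p_2}{\rho^3}(\mathsf I-\bm e_1\bm e_1)\Big\{y(g\bm n-x\bm e_2)+B_1\big[y(g\bm n+x\bm e_2)+x(1-5y^2)\bm n\big]\Big\}.\label{e}
\end{align}
The equation for $\bm e_2$ follows by exchanging $1\leftrightarrow2$ and $x\leftrightarrow y$.

\subsection{Reduced dynamical system and rotational equilibria}

Eqs.~(\ref{r},\ref{e}) are invariant under rotations. Away from configurations in which $\bm n$, $\bm e_1$ and $\bm e_2$ are all collinear, they therefore reduce to a smooth four-dimensional system. A \emph{rotational equilibrium} is a fixed point of this system with $\dot{\bm n}\neq0$. Collinear configurations have $\dot{\bm n}=0$, so nothing is lost by excluding them. At a rotational equilibrium the pair moves as a rigid body, on circles or on coaxial helices. Stability refers to the reduced system, that is, to arbitrary three-dimensional perturbations modulo rigid motions.

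We use two exact identities. The first concerns $D=\bm r\cdot(\bm e_1\times\bm e_2)$, which vanishes on planar configurations and satisfies
\begin{equation}
D^2=\rho^2[(1-x^2)(1-y^2)-h^2].\label{gram}
\end{equation}
Only the coefficients of $\bm r$ in $\dot{\bm r}$ and of $\bm e_i$ in $\dot{\bm e}_i$ contribute to $\dot D$. This gives
\begin{equation}
\dot D=\frac{E-3G}{\rho^3}\,D,\label{D}
\end{equation}
where
\[
G=p_2B_1[2gxy+x^2(1-5y^2)]+p_1B_2[2gxy+y^2(1-5x^2)].
\]
At a planar equilibrium $D$ is a transverse coordinate. The spectrum there consists of the three planar eigenvalues and $(E-3G)/\rho^3$.

The second identity is the divergence $\Lambda$ of Eqs.~(\ref{r},\ref{e}) with respect to the volume $d^3r\,d^2e_1\,d^2e_2$. The fluid is incompressible, and Jeffery's vector field has divergence $-3B_i\,\bm e_i\cdot\mathsf S_k\bm e_i$ on the unit sphere. Thus
\begin{equation}
\Lambda=-\frac{3}{\rho^3}\big[p_2B_1(3y^2-1)+p_1B_2(3x^2-1)+3G\big].\label{div}
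\end{equation}
This volume projects to a smooth positive density on the reduced space, and the reduced flow has the same divergence with respect to it. At a fixed point, the divergence with respect to any such density is the trace of the Jacobian. So $\Lambda$ is the sum of the four eigenvalues.

Below, $m=3/\rho^2$ and a prime denotes $d/d\tau$, where $d\tau=dt/\rho$. For planar motion let $\alpha_i$ be the angle from $\bm n$ to $\bm e_i$. Then $\bm n$ turns at the rate $\Omega=v_1\sin\alpha_1-v_2\sin\alpha_2$ in the time $\tau$, and
\begin{equation}
\begin{aligned}
\alpha_i'&=-\Omega-\frac{mp_k}{2}\Big\{\sin2\alpha_k-B_i\big[\sin2\alpha_k\cos2\alpha_i+(3\cos^2\alpha_k-1)\sin2\alpha_i\big]\Big\},\\
(\ln\rho)'&=v_1\cos\alpha_1-v_2\cos\alpha_2+mE/3 .
\end{aligned}\label{planar}
\end{equation}

\subsection{Exact planar stability diagram for two spheres}

Let $B_1=B_2=0$. On a circular orbit $\Omega\neq0$, so $\sigma_i=\tan\alpha_i$ is finite and non-zero. Put
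\[
b=\sigma_1\sigma_2,\quad s=\frac{\sigma_1+\sigma_2}{3b},\quad T=(2-b)s,\quad
V_1=\frac{v_1\cos\alpha_1}{\Omega},\quad V_2=-\frac{v_2\cos\alpha_2}{\Omega}.
\]
The angular equations give $mp_i=-\Omega(\sigma_i+1/\sigma_i)$, and hence $mE/3=-\Omega T$. The radial equation and the definition of $\Omega$ become
\begin{equation}
V_1+V_2=T,\qquad \sigma_1V_1+\sigma_2V_2=1.\label{V}
\end{equation}
Apart from the case $\sigma_1=\sigma_2$, which requires $p_1=p_2$, the orbits are therefore parametrized by
\begin{equation}
\frac{p_2}{p_1}=\frac{\sigma_2+1/\sigma_2}{\sigma_1+1/\sigma_1},\qquad
\frac{v_2}{v_1}=\left|\frac{1-\sigma_1T}{1-\sigma_2T}\right|\sqrt{\frac{1+\sigma_2^2}{1+\sigma_1^2}}.\label{param}
\end{equation}

With $f_i=1/\sigma_i-\sigma_i$, the Jacobian of Eqs.~(\ref{planar}) in $(\alpha_1,\alpha_2,\ln\rho)$ is $\Omega$ times
\[
\begin{pmatrix}-V_1&f_2-V_2&-2\\ f_1-V_1&-V_2&-2\\ 2-\sigma_1V_1&2-\sigma_2V_2&2T\end{pmatrix}.
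\]
By Eqs.~(\ref{V}), the upper left $2\times2$ minor is $(1+b)(3bs^2-1)$, the other two principal minors add up to $6-2T^2$, and $f_2\sigma_1V_1+f_1\sigma_2V_2=3s-(1+b)T$. The characteristic polynomial is thus $\lambda^3-T\lambda^2+C\lambda-2sH_1$, with $TC-2sH_1=sH_2$, where
\begin{align*}
C&=5-b+(b^2+11b-8)s^2,\\
H_1&=2b^2+4b-7+3b(1+b)(2-b)s^2,\\
H_2&=24-15b-3b^2-(2-b)(5b^2-5b+8)s^2.
\end{align*}
The Routh--Hurwitz criterion requires $\Omega T$, $\Omega sH_1$ and $\Omega sH_2$ to be negative.

\emph{A circular orbit of two spheres is exponentially stable within its plane if and only if $E>0$, $(2-b)H_1>0$ and $(2-b)H_2>0$.}

The boundaries $H_1=0$ (a zero eigenvalue) and $H_2=0$ (an imaginary pair) are linear in $s^2$. Eqs.~(\ref{param}) turn them into explicit curves parametrized by $b$.

For comparison with Ref.~\cite{MTP}, take $v_1=v_2$ and $\sigma_1\neq\pm\sigma_2$, so that $3bT^2=2b^2-3b+4$. The boundaries become
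\[
b^2-16b+10=0,\qquad b^4-52b^3+213b^2-188b+32=0.
\]
The roots $b=8-3\sqrt6$, $b\approx0.926$ and $b\approx3.24$ give the strength ratios $1.186$, $1.05$ and $2.93$. These agree with the saddle-node point $1.18$, the torus point $1.05$, and the torus point between $2.9$ and $2.94$ reported there.

\section{Three-dimensional stability of two spheres}
\label{spheres}

For spheres $\Lambda=0$, as is well known for a single spherical swimmer in an incompressible flow \cite{Arguedas}. Phase volume is conserved, so no compact invariant set can be asymptotically stable. This applies to circular orbits, tori and chaotic sets alike, but it leaves room for Lyapunov stability.

Eqs.~(\ref{r},\ref{e}) give the closed system
\begin{equation}
\begin{aligned}
x'&=v_1(1-x^2)-v_2h+mp_2yh, &\quad m'&=-2m\,(v_1x-v_2y+mE/3),\\
y'&=v_1h-v_2(1-y^2)+mp_1xh, & g'&=\tfrac13m\,[gE+P(g-3xy)].
\end{aligned}\label{sph}
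\end{equation}
We call the pair \emph{balanced} if $v_1=v_2$ and $p_1=-p_2$.

\subsection{Unbalanced pairs}

Consider a rotational equilibrium of an unbalanced pair. If $E\neq0$, Eq.~(\ref{D}) shows that it is planar and has the non-zero real eigenvalue $E/\rho^3$. The eigenvalues add up to zero, so one of them has positive real part.

Now let $E=0$, so that $v_1x=v_2y=q$. Suppose that $P=0$. Then $x^2=y^2$, and either $v_1=v_2$ or $x=y=0$. In the second case Eqs.~(\ref{sph}) give $v_1=v_2h$ and $v_2=v_1h$, so again $v_1=v_2$. The pair would be balanced. Therefore $P\neq0$, and $E=0$ forces $q\neq0$.

It follows that $g=3xy$ and $h=2xy$. Write $x^{-2}=a+d$ and $y^{-2}=a-d$. The conditions $x'=y'=0$ give
\[
2mp_1x^2=q(a-d-3),\qquad 2mp_2y^2=q(3-a-d),\qquad mP=-3qd .
\]
Thus $d\neq0$. Eq.~(\ref{gram}) requires $(a-3)(a+1)\geq d^2$, so $a>3$.

Let a hat denote a relative perturbation, so that $\hat x=\delta x/x$ and $2\hat h=3\hat g-\hat x-\hat y$. In the variables $(\hat x+\hat y,\ \hat x-\hat y,\ 3\hat g,\ \hat m)$, the Jacobian of Eqs.~(\ref{sph}) is $q$ times
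\[
\begin{pmatrix}0&a-5&-d&-2d\\ 0&d&1-a&2(3-a)\\ 0&3(a-3)&-d&0\\ 2d&2(2-a)&0&0\end{pmatrix}.
\]
This matrix has the characteristic polynomial
\[
\lambda^4+[3d^2-(a-3)(a-5)]\lambda^2-12d(a-3)\lambda+4d^2[(a-3)(a+1)-d^2].
\]
The coefficient of $\lambda$ is non-zero, so the roots cannot all lie on the imaginary axis. They add up to zero, so there are roots in both open half-planes.

If $D\neq0$, then $(x,y,g,m)$ are local coordinates and the equilibrium is unstable. If $D=0$, it lies on the smooth invariant hypersurface $D^2=0$ of Eqs.~(\ref{sph}). The eigenvalue transverse to this hypersurface is $2mE/3=0$. The growing mode is then a planar perturbation, and the equilibrium is again unstable.

\subsection{Balanced pusher--puller pairs}

The members of a balanced pair are time reverses of each other, a relation used by Alexander, Pooley and Yeomans to study scattering \cite{Alexander}. Choose units and labels so that $v_1=v_2=p_1=-p_2=1$, and put $x=w+u$, $y=w-u$. Then $h=g-w^2+u^2$, and Eqs.~(\ref{sph}) become
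\begin{equation}
\begin{gathered}
m'=-4um(1+2mw),\qquad w'=u(mh-2w),\qquad g'=4umgw,\\
u'=F\equiv1-g-2u^2-mwh .
\end{gathered}\label{bal}
\end{equation}
There is a two-parameter family of equilibria, given by $u=0$ and $h=(1-w^2)/(1+mw)$.

Introduce $U=u^2$ and $\theta(\tau)=\int_0^\tau u\,d\tau$. By uniqueness, $(m,w,g,U)$ at time $\tau$ is the value at $\theta(\tau)$ of a solution of the smooth system
\[
\frac{dm}{d\theta}=-4m(1+2mw),\quad \frac{dw}{d\theta}=mh-2w,\quad \frac{dg}{d\theta}=4mgw,\quad \frac{dU}{d\theta}=2F .
\]
At an equilibrium of the family, $F=0$ and the derivatives of $F$ with respect to $m$, $w$ and $g$ are $-wh$, $-m(h-2w^2)$ and $-(1+mw)$. Therefore $d^2U/d\theta^2=-2N$ there, with
\begin{equation}
N=m^2(h^2-6w^2h+4w^4)+2mw(4w^2-h).\label{N}
\end{equation}

Suppose that $N>0$. Then $d^2U/d\theta^2\leq-N$ in a neighbourhood of the equilibrium. A trajectory starting within a small distance $\delta$ satisfies
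\[
0\leq U\leq\delta^2+C_0\delta|\theta|-\tfrac12N\theta^2,
\]
with a constant $C_0$, for as long as it stays in this neighbourhood. This forces $|\theta|=O(\delta)$ and $U=O(\delta^2)$, so the trajectory never leaves. The variables $(x,y,g,m)$ stay within $O(\delta)$ of their equilibrium values, which proves nonlinear Lyapunov stability.

Two families have $N>0$. For $mw=-2$ and $-1<w<0$ we have $h=w^2-1$ and $D=0$. These are circular orbits, with $N=4(1-w^2)(1+4w^2)/w^2$. For any $m>0$ and $\sqrt{3/5}\leq w<1$ we have $0<h<1-w^2\leq2w^2/3$. These equilibria are non-planar, so $\dot{\bm n}\neq0$, and both terms of Eq.~(\ref{N}) are positive.

\emph{Two spheres have a rotational equilibrium that is Lyapunov stable in three dimensions if and only if they are balanced. A balanced pair has stable circular orbits, and stable non-planar equilibria at every separation. For any other pair, every rotational equilibrium is linearly unstable.}

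\section{Three-dimensional stability of two spheroids}
\label{spheroids}

For spheroids $\Lambda$ need not vanish, and an equilibrium can attract. In both constructions below there are two slow eigenvalues and a weakly damped oscillatory pair. We compute the slow eigenvalues directly and obtain the damping from Eq.~(\ref{div}).

\subsection{Circular orbits of nearly spherical swimmers}

We perturb the balanced pair by taking
\begin{equation}
p_1=-p_2=1,\qquad B_1=-B_2=\beta,\qquad v_{1,2}=1\mp\tfrac58\beta,\label{weak}
\end{equation}
with small $\beta>0$. Put $\alpha_{1,2}=\chi\pm\psi$. Up to terms of second order in $(\chi,\beta)$, Eqs.~(\ref{planar}) read
\begin{equation}
\begin{aligned}
\psi'&=m(\chi\cos2\psi-\beta\cos^3\psi\sin\psi),\\
(\ln\rho)'&=-\tfrac54\beta\cos\psi-2\chi\sin\psi\,(1+2m\cos\psi),\\
\chi'&=-\sin\psi\,(2+m\cos\psi).
\end{aligned}\label{weakeq}
\end{equation}
The right-hand sides vanish at
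\[
\cos\psi=w=-\sqrt{5/6},\qquad \sin\psi=\frac{w}{\sqrt5},\qquad m=-\frac2w,\qquad \chi=\frac{5\sqrt5}{24}\beta .
\]
To leading order in each entry, the Jacobian in $(\psi,\ln\rho,\chi)$ is
\[
J=w\begin{pmatrix}7\beta/3&O(\beta^2)&-8/5\\ 7\sqrt5\,\beta/6&-10\beta/3&6/\sqrt5\\ -2/5&-4/\sqrt5&O(\beta)\end{pmatrix},
\qquad \det J=\frac{104}{5}w^3\beta+O(\beta^2).
\]
In the exact equilibrium conditions, use $\chi/\beta$ as an unknown and divide the first two equations by $\beta$. The resulting equations are smooth at $\beta=0$, with Jacobian determinant $104w^3/5\neq0$. The implicit function theorem gives an exact circular orbit, with $\Omega=2\sin\psi+O(\beta)\neq0$.

At $\beta=0$ the matrix $J$ has a zero eigenvalue and an imaginary pair with product $104w^2/25$. The small planar eigenvalue is therefore $5w\beta+O(\beta^2)$.

On the orbit, $x,y=w+O(\beta)$ and $g=2/3+O(\beta)$. To first order,
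\[
\tfrac13mE=-2m\chi\sin2\psi=\tfrac53w\beta,\qquad G=2\beta w^2(1+w^2),\qquad mG=-\tfrac{22}3w\beta .
\]
In the time $\tau$, Eq.~(\ref{D}) gives the transverse eigenvalue $9w\beta$. Eq.~(\ref{div}) gives the sum of all four eigenvalues, $-2m\beta(1+3w^4)=74w\beta/5$. Up to $O(\beta^2)$, their real parts are thus
\[
5w\beta,\qquad 9w\beta,\qquad \tfrac25w\beta,\qquad\tfrac25w\beta .
\]
All are negative because $w<0$.

\emph{For every sufficiently small $\beta>0$, the pair (\ref{weak}) has a circular orbit that is exponentially stable in three dimensions.} The fixed point is hyperbolic and planar configurations are invariant for all parameters. A stable circular orbit therefore persists under small independent changes of all six parameters $p_i$, $v_i$, $B_i$.

\subsection{Helical orbits of two elongated pushers}
\label{helix}

Now fix $B_1=B_2=B\in(0,1)$, a mean speed $v=(v_1+v_2)/2$, and strengths $p_1>p_2$ with $P>0$. This includes any two pushers of unequal strength. Let $v_2-v_1=\epsilon^2$ be small.

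Put $\bm e=(\bm e_1+\bm e_2)/2$ and $\bm\xi=\bm e_1-\bm e_2$, so that $\bm e\cdot\bm\xi=0$. Let $\bm R$ be the component of $\bm r$ perpendicular to $\bm e$. As reduced coordinates we take
\[
R=|\bm R|,\qquad \xi_R=\bm\xi\cdot\bm R/R,\qquad z=\bm r\cdot\bm e,\qquad D .
\]
The azimuthal component of $\bm\xi$ about $\bm e$ is $D/(R|\bm e|)$. We look for distant, almost parallel swimmers, with $R,z\sim\epsilon^{-1}$, $\xi_R=O(\epsilon)$ and $D\sim1$.

In this subsection $w=z/\sqrt{z^2+R^2}>0$ and $c=w^2$. Then $x,y=w+O(\epsilon)$ and $g=1+O(\epsilon^2)$. With $f(c)=1+B(2-5c)$, Eqs.~(\ref{r},\ref{e}) give
\[
\dot{\bm r}=v\bm\xi-\epsilon^2\bm e+\frac{P(3c-1)}{\rho^2}\bm n+O(\epsilon^3),\qquad
\dot{\bm e}_i=\frac{3p_kwf}{\rho^3}(\bm n-w\bm e)+O(\epsilon^4).
\]
Differentiating the coordinates, and using Eq.~(\ref{D}) for $D$, we find
\begin{equation}
\begin{aligned}
\dot R&=v\xi_R+O(\epsilon^2), &\qquad \dot z&=-\epsilon^2+\frac{Pw^3\zeta(c)}{2z^2}+O(\epsilon^3),\\
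\dot\xi_R&=\frac{vD^2-K(c)}{R^3}+O(\epsilon^4), & \dot D&=\frac{P\kappa(c)}{\rho^3}D+O(\epsilon^4),
\end{aligned}\label{far}
\end{equation}
where
\begin{gather*}
K=3(p_1-p_2)\sqrt c\,(1-c)^2f,\qquad \zeta=2(3c-1)+3(1-c)f,\\
\kappa=3c-1-3Bc(3-5c).
\end{gather*}
The term $vD^2/R^3$ comes from the rotation of $\bm R/R$. Eq.~(\ref{div}) becomes
\begin{equation}
\Lambda=\frac{3BP}{\rho^3}(15c^2-12c+1)+O(\epsilon^4).\label{fardiv}
\end{equation}

Each remainder $O(\epsilon^j)$ is $\epsilon^j$ times a smooth function of $\epsilon$ and the scaled variables $(\epsilon R,\xi_R/\epsilon,\epsilon z,D)$. The expansions may therefore be differentiated. In the scaled variables and the time $\epsilon^2t$, the equations for $R$ and $\xi_R$ are of order one, while those for $z$ and $D$ are of order $\epsilon$. The fast motion is that of a particle in a central field, much as for a swimmer in Poiseuille flow \cite{Zottl}.

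At leading order, an equilibrium has $\xi_R=0$ and
\begin{equation}
B=\frac{3c-1}{3c(3-5c)},\qquad vD^2=K(c),\qquad \rho^2=\frac{P\sqrt c\,\zeta(c)}{2(v_2-v_1)}.\label{eqm}
\end{equation}
The first condition is $\kappa=0$. Its right-hand side increases from $0$ to $1$ on the interval
\[
I=\left(\tfrac13,\ \tfrac{3+2\sqrt6}{15}\right),
\]
so it determines $c\in I$ uniquely. On $I$ the function $\Theta=10c-15c^2-1$ is positive and decreasing, and $f=2\Theta/[3c(3-5c)]$. Hence $f$, $K$ and $\zeta$ are positive. Eqs.~(\ref{eqm}) have two solutions, which differ in the sign of $D$.

To linearize about them, define, with the derivative taken at fixed $B$,
\[
M=-\frac{1}{2K}\frac{dK}{dc}=\frac1{1-c}-\frac1{4c}+\frac{5B}{2f}
=\frac{5c-1}{4c(1-c)}+\frac{5(3c-1)}{4\Theta}>0 .
\]
Since $\partial c/\partial R=-2c(1-c)/R$, the $(R,\xi_R)$ block has eigenvalues $\pm i\nu$, where
\[
\nu^2=4c(1-c)M\,v^2D^2/R^4>0 .
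\]

This block is invertible, so to leading order the two slow eigenvalues are those of its Schur complement. Equivalently, we linearize the equations for $z$ and $D$ subject to $vD^2=K(c)$. Under this constraint $c$ depends on $D$ alone, with $D\,dc/dD=-1/M$. The slow matrix is triangular because $\kappa=0$. With $\gamma=P/[c(3-5c)\rho^3]>0$, its eigenvalues are
\begin{equation}
\begin{aligned}
\lambda_z&=-\frac{P\zeta}{\rho^3}=-2\gamma\,(8c-11c^2-1),\\
\lambda_D&=-\frac{P}{M\rho^3}\frac{d\kappa}{dc}=-\frac{\gamma}{M}(15c^2-10c+3).
\end{aligned}\label{slow}
\end{equation}
Both are negative on $I$.

Divide the two scaled slow equations by $\epsilon$. The fast block and its Schur complement are both invertible, so the Jacobian at $\epsilon=0$ is non-singular. The implicit function theorem gives an exact equilibrium for all small $\epsilon>0$. Two of its eigenvalues equal $\lambda_z$ and $\lambda_D$ up to $o(\epsilon^3)$, and the other two form a complex conjugate pair $\lambda_\pm$.

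By Eqs.~(\ref{fardiv},\ref{eqm}), the four eigenvalues add up to $\gamma(3c-1)(15c^2-12c+1)+O(\epsilon^4)$. Subtracting Eqs.~(\ref{slow}) gives
\begin{equation}
2\,\mathrm{Re}\,\lambda_\pm=\gamma\left[\frac{15c^2-10c+3}{M}-(1-c)(45c^2-28c+3)\right]+o(\epsilon^3).\label{damp}
\end{equation}
The bracket has the sign of $1-Y(c)$, where
\begin{equation}
Y(c)=\left[\frac{5c-1}{4c}+\frac{5(3c-1)(1-c)}{4\Theta}\right]\left[3-\frac{2(3-c)}{15c^2-10c+3}\right].\label{Y}
\end{equation}
Both factors increase on $I$ and the first is positive, so $Y$ increases wherever it is positive. Moreover,
\[
Y(1/2)=\frac27<1,\qquad Y(13/25)=\frac{2299}{2262}>1 .
\]
The equation $Y=1$ thus has exactly one root $c_*$ in $I$, and $c_*<13/25$. Through Eqs.~(\ref{eqm}) it defines a threshold $B_*<35/39$. Its value is $B_*\approx0.89$, corresponding to an aspect ratio of about $4.2$.

At the equilibrium the pair rotates with angular velocity $vD/R^2\sim\epsilon^2$, whereas $\dot{\bm e}=O(\epsilon^3)$. The rotation axis is therefore nearly parallel to $\bm e$, and the pair advances along it at a speed close to $v$.

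\emph{Fix $v>0$, $0<B<1$ and $p_1>p_2$ with $p_1+p_2>0$. For all sufficiently small $v_2-v_1>0$ there are two mirror-image rotational equilibria in which the swimmers follow coaxial helices. To leading order they are given by Eqs.~(\ref{eqm}). They are exponentially stable in three dimensions if $B>B_*$, and unstable if $B<B_*$.}

Since $z>0$, the stronger and slower pusher leads.

\subsection{Effect of higher multipoles}

The separation in Eqs.~(\ref{eqm}) diverges as $v_2-v_1\to0$, which allows us to go beyond the dipole approximation. Add terms $\rho^{-3}\bm a_i$ to the velocities and $\rho^{-4}\bm b_i$ to the angular velocities. We assume that $\bm a_i$ and $\bm b_i$ are smooth functions of $(1/\rho,\bm n,\bm e_1,\bm e_2)$ and of the speeds, up to $1/\rho=0$. We also assume that the equations remain invariant under rotations and reflections. No bound is imposed on the size of these functions. The method of reflections \cite{Kim} yields corrections of this form for spheroidal squirmers with axisymmetric slip and no swirl.

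The added terms contribute $O(\epsilon^3)$ to $\dot R$ and $\dot z$, and $O(\epsilon^4)$ to $\dot\xi_R$ and $\Lambda$. Their contribution to $\dot D$ is $\rho^{-3}$ times a smooth pseudoscalar. A configuration with $\bm\xi=0$ has a mirror plane, so this pseudoscalar vanishes there. The contribution to $\dot D$ is therefore $O(\rho^{-3}|\bm\xi|)=O(\epsilon^4)$. All the new terms are absorbed in the remainders of Eqs.~(\ref{far},\ref{fardiv}), which are the only equations used in the argument.

\emph{The result of Section~\ref{helix} holds, with the same threshold $B_*$, in the presence of any such corrections.} Only the required smallness of $v_2-v_1$ depends on them.

\section{Conclusions}

Hydrodynamic interactions alone can hold two achiral swimmers in a stable rotating state in an unbounded fluid. For spheres, the three-dimensional instability of the planar attracting orbits of Ref.~\cite{MTP} follows from conservation of phase volume. Instability extends to all rotational equilibria of all spherical pairs except the balanced pusher--puller pair, which has Lyapunov stable orbits.

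A non-spherical shape removes this constraint. An arbitrarily weak anisotropy suffices to make a circular pusher--puller orbit attracting. Sufficiently elongated pushers of unequal strength have an attracting helical state, although each would swim straight in isolation. As the speed mismatch decreases, this state reaches arbitrarily large separations, where it does not depend on truncating the flow at the dipole.

These results are local and deterministic. We have not estimated the basins of attraction or the largest admissible values of $\beta$ and $v_2-v_1$. The relaxation rates of the helical state are of order $P/\rho^3$, so rotational noise will limit the separations at which it can be observed. Chiral flows, such as the rotlet dipole of a flagellated bacterium, enter the equation for $D$ at leading order and require a separate analysis.

\end{document}
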